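\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\vac}{\mathbf{1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\AAA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

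\begin{document}

\title{localization of affine w-algebras by a change of coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization theorem of Arakawa, Kuwabara and
Malikov for affine W-algebras at the critical level. Zhu's change of coordinate
replaces the cotangent bundle of the flag manifold by a twisted one, over which
the theorem can be read off from symbols. Neither the higher cohomology of chiral
differential operators nor the simplicity of the W-algebra is used.
\end{abstract}

\maketitle

\section{introduction}

\subsection{ }
The usual way to compute the global sections of a sheaf of noncommutative
algebras is to pass to symbols. Let $\fg$ be a simple complex Lie algebra, $X$
its flag manifold and $\cN$ its nilpotent cone. Since $T^*X$ and $\cN$ have the
same regular functions, every global differential operator on $X$ comes from
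$U(\fg)$; this is the starting point of Beilinson--Bernstein localization
\cite{BB}. Let $\SSS$ be the Slodowy slice at a nilpotent element $f$, let
$S=\SSS\cap\cN$, and let $\tilde S\subset T^*X$ be the preimage of $S$. Again
$\tilde S$ and $S$ have the same functions. Using the asymptotic differential
operators of Kashiwara and Rouquier \cite{KR}, Dodd and Kremnizer \cite{DK}
localized the finite W-algebra on $\tilde S$.

The chiral version is due to Arakawa, Kuwabara and Malikov \cite{AKM}. They
constructed a sheaf $\cD^{ch}_{\tilde S,\sqrt\hbar}$ on the jet scheme
$J_\infty\tilde S$ and proved that its global sections form the centerless affine
W-algebra at the critical level:
\begin{equation}
\label{intro-main}
\cW^{-h^\vee}_0(\fg,f)_{\sqrt\hbar}\iso
\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar}),\qquad
\cW^{-h^\vee}_0(\fg,f)\iso
\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar})^{\CC^*}.
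\end{equation}
Here symbols do not suffice, because $J_\infty\tilde S$ has in general more
functions than $J_\infty S$. The proof in \cite{AKM} compares two
hypercohomology spectral sequences and their truncations in $\hbar$. It relies on
three further theorems: the computation of the global sections of the chiral
differential operators on $X$ \cite{AChM}, the computation of their higher
cohomology \cite{AM}, and the simplicity of the W-algebra \cite{A1}. These in turn
draw on representation theory at the critical level, notably on \cite{FG}.

Analogous theorems have recently been obtained for reductions of free fields by
reductive groups \cite{ADS,AFM}, by a method based on a pair of conformal
structures. For quiver varieties, injectivity of the corresponding map is proved
in \cite{CSYZ} under suitable hypotheses. We know of no later proof of
(\ref{intro-main}) itself.

\subsection{ }
We show that (\ref{intro-main}) does follow from symbols, provided that they are
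taken in another coordinate. Following Zhu \cite{Z}, substitute $(e^{cz}-1)/c$
for $z$ in all vertex operators. This leaves the underlying vector spaces and the
BRST differential as they were, apart from the extension of scalars to $\CC[c]$.
But it changes the canonical filtration. A short computation shows that the new
symbols are functions on the jets of the cotangent bundle \emph{twisted by
$c\rho$}, where $\rho$ is the Weyl vector. As $\rho$ is regular, for $c\neq0$ this
twisted bundle is a closed orbit in $\fg^*$. It follows that every global symbol
now comes from the slice. Successive approximation then gives the surjectivity of
(\ref{intro-main}) over $\CC[[c]]$, and it remains to set $c=0$. Injectivity is
visible on the ordinary symbols.

The appearance of $\rho$ reflects a known fact: in the Wakimoto realization at
the critical level, the Cartan currents transform under changes of coordinate as
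connections \cite{F}. Twisted chiral differential operators were introduced in
\cite{AChM}, and chiral quantizations of families of Poisson deformations appear
in \cite{Ku,CSYZ}. What appears to be new is the use of a change of coordinate to
carry the untwisted problem into such a family.

\subsection{ }
Sect.~\ref{s-general} contains general lemmas on filtered complexes, on the change
of coordinate and on Hamiltonian reduction. In sect.~\ref{s-setup} we recall the
objects in (\ref{intro-main}); from \cite{AKM} we take only their construction.
The key computation is in sect.~\ref{s-twist}, the theorem is proved in
sect.~\ref{s-main}, and sect.~\ref{s-example} treats $sl_2$. Apart from the basic
properties of Li's filtration and the theorem on formal functions, the results we
quote are those labeled (A)--(D) in sect.~\ref{s-setup}.

\section{filtrations, changes of coordinate, and reduction}
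\label{s-general}

Vertex algebras and commutative algebras are understood in the super sense.
Complexes are completed in each cohomological degree separately. Jets of a scheme
over a $\CC$-algebra $\Bbbk$ are taken relative to $\Bbbk$, so that
$\partial\Bbbk=0$. Functions on a jet scheme are graded by the number of
derivatives $\partial$; we call this number the \emph{degree}.

\subsection{Filtered complexes}

\subsubsection{ }
\label{s-approx}
All filtrations have the form $E=F^0E\supset F^1E\supset\cdots$, with $F^pE=E$ for
$p<0$. We write $\widehat E=\varprojlim E/F^pE$. If $E$ is a complete filtered
complex, then successive approximation gives
\begin{equation}
\label{approx}
H^i(\gr E)=0\ \Longrightarrow\ H^i(E)=0.
\end{equation}
This applies, in particular, to the $\hbar$-adic filtration of a complete
torsion-free complex of $\CC[[\hbar]]$-modules.

Applying (\ref{approx}) to a cone, we obtain the following. A morphism $C\to K$ of
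complete filtered complexes is surjective on $H^0$ if $H^0(\gr C)\to H^0(\gr K)$
is surjective and $H^1(\gr C)=0$.

\subsubsection{ }
Given a filtered complex $E$, let $\hbar$ act on $\bigoplus_{r\in\ZZ}F^rE$ by the
inclusions $F^rE\subset F^{r-1}E$, and denote by $E_\hbar$ the $\hbar$-adic
completion. It is torsion-free, and $E_\hbar/\hbar E_\hbar=\gr E$.

\begin{lem}
\label{l-rees}
Let $C\to K$ be a morphism of filtered complexes such that

{\rm(a)} $H^1(\gr C)=0$, $H^{-1}(\gr K)=0$, and $H^0(\gr C)\to H^0(\gr K)$ is
injective;

{\rm(b)} $H^0(\widehat C)\to H^0(\widehat K)$ is surjective.

\noindent
Then $H^0(C_\hbar)\to H^0(K_\hbar)$ is an isomorphism.
\end{lem}

{\em Proof.} Let $E$ be the cone. By (a), $H^{-1}(\gr E)=0$, so
$H^{-1}(E_\hbar)=0$. It remains to show that $H^0(E_\hbar)=0$.

We have $H^1(\widehat C)=0$ by (\ref{approx}), so $H^0(\widehat E)=0$ by (b). Since
$H^{-1}(E/F^pE)=0$, it follows that $H^0(F^p\widehat E)=0$ for every $p$. An
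element of $E_\hbar$ is a family $(z_r)_{r\in\ZZ}$ with
$z_r\in F^{r+k_r}\widehat E$, where $k_r\geq0$ and $k_r\to\infty$ as
$|r|\to\infty$. If it is a $0$-cocycle, then each $z_r$ is the coboundary of some
$y_r\in F^{r+k_r}\widehat E$, and $(y_r)$ belongs to $E_\hbar$. \hfill$\qed$

\subsection{Zhu's change of coordinate}

\subsubsection{ }
Let $P=\bigoplus_{n\geq0}P_n$ be a graded vertex algebra. We call $n$ the
\emph{weight} and denote the weight operator by $L_0$. Li's filtration \cite{L1}
is defined by letting $F^pP$ be the span of the vectors
\[
a^1_{(-n_1-1)}\cdots a^l_{(-n_l-1)}\vac,\qquad n_i\geq0,\quad n_1+\cdots+n_l\geq p.
\]
It is finite on each $P_n$, it is preserved by homomorphisms and by the
derivations $a_{(0)}$, and
\begin{equation}
\label{li}
a_{(n)}F^pP\subset F^{p-n-1}P\qquad(a\in P,\ n\in\ZZ).
\end{equation}
The quotient $R_P=P/F^1P$ is a Poisson algebra, with product $_{(-1)}$ and bracket
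$_{(0)}$. The space $\gr P$ is a commutative algebra with derivation $\partial$,
and is generated as such by $R_P$. One calls $P$ \emph{classically free} if the
resulting surjection $\CC[J_\infty\Spec R_P]\to\gr P$ is an isomorphism.

\subsubsection{ }
Let $H$ be a weight-preserving even operator on $P$ such that $L_0-H$ is a
derivation of all the products. Following \cite[\S4.2]{Z}, define
$\CC[c]$-bilinear products $_{[n]}$ on $P[c]$ by
\[
\sum_n a_{[n]}z^{-n-1}=Y[a,z]=Y(e^{czH}a,u),\qquad u=u(z)=\frac{e^{cz}-1}{c}.
\]
Expanding, we obtain finite sums
\begin{equation}
\label{zhu}
a_{[n]}b=\sum_{j\geq0}c^j\big(q_{nj}(H)a\big)_{(n+j)}b
=a_{(n)}b+c\big((H-1-\tfrac n2)a\big)_{(n+1)}b+\cdots
\end{equation}
for certain universal polynomials $q_{nj}$. The inverse substitution expresses
$_{(n)}$ in terms of the $_{[n+j]}$ by a formula of the same shape.

These products make $P[c]$ a vertex algebra with translation operator
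$\partial+cH$. Indeed, the vacuum axioms are clear. Locality holds because the
order of locality in $P$ is bounded in terms of the weights, and $u(z)-u(w)$ is
$z-w$ times an invertible power series. Translation covariance follows from
$u'=1+cu$ and
\[
[\partial+cH,Y(a,u)]=(1+cu)\partial_uY(a,u)+cY(Ha,u).
\]

Denote this vertex algebra by $P^c$. It is graded, with $c$ of weight $1$, and
$P^c/cP^c=P$. The construction is functorial for graded homomorphisms that commute
with $H$. Since $e^{cz}dz=du$, taking residues gives
\begin{equation}
\label{zero-mode}
a_{[0]}=a_{(0)}\qquad\text{if }Ha=a.
\end{equation}

\subsubsection{ }
The algebra $P^c$ has its own Li filtration, which in general differs from
$(F^pP)[c]$.

\begin{lem}
\label{l-refilter}
Let $P$ be classically free, and let $R_P[c]\to R_{P^c}$ be a homomorphism of
graded $\CC[c]$-algebras which is the identity modulo $c$. Then:

{\rm(i)} the induced homomorphism of differential algebras
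$\theta:(\gr P)[c]\to\gr P^c$ is an isomorphism;

{\rm(ii)} Li's filtration of $P^c$ induces on $\widehat P[[c]]$ a complete
filtration with graded pieces $\varprojlim_N\gr^pP^c/c^N\gr^pP^c$.
\end{lem}

{\em Proof.} (i) By the graded Nakayama lemma, $R_P[c]\to R_{P^c}$ is surjective,
hence so is $\theta$. Choose a basis $\{e_\alpha\}$ of $\gr P$, with $e_\alpha$ of
degree $p_\alpha$ and of fixed weight. Lift $\theta(e_\alpha)$ to a vector
$\tilde e_\alpha\in F^{p_\alpha}P^c$ of the same weight. The filtration is finite
in each weight, so the $\tilde e_\alpha$ with $p_\alpha\geq p$ span $F^pP^c$ over
$\CC[c]$. Modulo $c$ the $\tilde e_\alpha$ form a basis of $P$, so they are
linearly independent over $\CC[c]$. Hence $\theta$ is bijective.

(ii) Put $\Phi^p=\sum_{j\geq0}c^j(F^{p-j}P)[c]$. By (\ref{li}) and (\ref{zhu}) we
have $a_{[n]}\Phi^p\subset\Phi^{p-n-1}$, and therefore $F^pP^c\subset\Phi^p$. The
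inverse substitution gives in the same way
$F^pP\subset\sum_{j\geq0}c^jF^{p-j}P^c$. Thus the two filtrations define the same
topology modulo each power of $c$, and
\[
\widehat P[[c]]=\varprojlim_p\ \varprojlim_N\ P^c/(F^pP^c+c^NP^c).
\]
Filter this space by the kernels of the projections to the inner limits. By (i),
$P^c/F^pP^c$ has no $c$-torsion. Hence the sequences
\[
0\to\gr^pP^c/c^N\gr^pP^c\to P^c/(F^{p+1}P^c+c^NP^c)\to P^c/(F^pP^c+c^NP^c)\to0
\]
are exact. They stay exact in the limit over $N$, as the transition maps are
surjective. \hfill$\qed$

\subsection{Hamiltonian reduction}

\subsubsection{ }
\label{s-red}
Let $G$ be a connected algebraic group, $M\subset G$ a unipotent subgroup, $\fg$
and $\fm$ their Lie algebras, and $\chi$ a character of $\fm$. Let $\Sigma$ be the
fiber of $\fg^*\to\fm^*$ over $\chi$. Assume given a closed subvariety
$\SSS\subset\Sigma$ such that the action map $M\times\SSS\to\Sigma$ is an
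isomorphism.

Let $Y$ be a separated scheme of finite type over a $\CC$-algebra $\Bbbk$, with a
$\Bbbk$-linear action of $G$ and an equivariant map $\mu:Y\to\fg^*$. In our
applications $\Bbbk$ is $\CC$, $\CC[c]$ or $\CC[c]/(c^N)$. The scheme-theoretic
preimages of $\Sigma$ and $\SSS$ satisfy $Y_\Sigma=M\times Y_\SSS$.

Choose a basis $\{m_i\}$ of $\fm$, with structure constants $\gamma_{ij}^l$. Let
$\Lambda$ be the exterior algebra on the \emph{ghosts} $\partial^n\phi_i$ and
$\partial^n\phi_i^*$, $n\geq0$, of cohomological degrees $-1$ and $1$. The
classical BRST differential on $\cO_{J_\infty Y}\otimes\Lambda$ is the odd
derivation $Q$ that commutes with $\partial$ and satisfies, for $g\in\cO_Y$,
\begin{equation}
\label{Q}
\begin{gathered}
Qg=\sum_i\phi_i^*\,m_i(g),\qquad
Q\phi_l^*=-\frac12\sum_{i,j}\gamma_{ij}^l\phi_i^*\phi_j^*,\\
Q\phi_i=\langle\mu,m_i\rangle-\chi(m_i)+\sum_{j,l}\gamma_{ji}^l\phi_j^*\phi_l.
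\end{gathered}
\end{equation}
Given a finite affine cover of $Y$, let $\mathrm{BRST}(Y)$ be the total complex of
the alternating \v Cech complex of $\cO_{J_\infty Y}\otimes\Lambda$. When $Y$ is
affine we use the trivial cover.

\subsubsection{ }
The next lemma is the jet version of the argument of Kostant and Sternberg
\cite{KS}; compare \cite{AKM}. The use of the $G$-action to obtain a regular
sequence goes back to \cite{G,A2}.

\begin{lem}
\label{l-red}
{\rm(i)} Let $O$ be a principal open subset of $J_\infty Y'$, where $Y'\subset Y$
is open and affine. Then $\cO(O)\otimes\Lambda$ has no cohomology in negative
degrees, and its $H^0$ is $\cO(O\cap J_\infty Y_\Sigma)^{\fm[t]}$.

{\rm(ii)} The complex $\mathrm{BRST}(Y)$ has no cohomology in negative degrees,
and restriction identifies its $H^0$ with $\Gamma(J_\infty Y_\SSS,\cO)$. If $Y$ is
affine, it has no other cohomology.
\end{lem}

{\em Proof.} The map $G\times\fg^*\to\fm^*\times\fg^*$,
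$(s,\lambda)\mapsto((s\lambda)|_\fm,\lambda)$, is smooth at every point where
$s\lambda\in\Sigma$. Indeed, the transpose of its differential along $G$ is, up to
sign, the infinitesimal action of $\fm$ at $s\lambda$, and this is injective.

Make the base change to $Y$, take $n$-jets, and project to $J_n\fm^*$. We find
that the composite
\[
J_nG\times J_nY\longrightarrow J_nY\longrightarrow J_n\fm^*
\]
is flat along its fiber over the constant jet $\chi$. The first arrow is the
action map, which is faithfully flat. So the second arrow is flat along
$J_nY_\Sigma$. Consequently the Koszul complex of the functions
$\partial^k(\langle\mu,m_i\rangle-\chi(m_i))$, $k\leq n$, is a resolution of
$\cO_{J_nY_\Sigma}$.

For large $n$ the set $O$ is the preimage of an affine open set
$O_n\subset J_nY$. The functions on $O_n$ and the ghosts with at most $n$
derivatives generate a subcomplex of $\cO(O)\otimes\Lambda$, and these
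subcomplexes exhaust it. By (\ref{Q}), the $n$-th subcomplex is the Chevalley
complex of $\fm[t]/(t^{n+1})$ with coefficients in the above Koszul complex. This
double complex is bounded, so
\[
H^\bullet(\cO(O)\otimes\Lambda)=\varinjlim_n
H^\bullet\big(\fm[t]/(t^{n+1}),\,\cO(O_n\cap J_nY_\Sigma)\big).
\]
This proves (i).

By (i), $\mathrm{BRST}(Y)$ has no negative cohomology, and its $H^0$ is
$\Gamma(J_\infty Y_\Sigma,\cO)^{\fm[t]}$. Now $J_nY_\Sigma=J_nM\times J_nY_\SSS$.
The Lie algebra cohomology of $\CC[J_nM]$ is the de Rham cohomology of the affine
space $J_nM$, which is $\CC$. This gives (ii). \hfill$\qed$

\section{$W$-algebras}

From now on $\fg$ is simple, $G$ is its adjoint group, and $X$ is the flag
manifold. We identify $\fg$ with $\fg^*$ by the normalized invariant form.

\subsection{Set-up}
\label{s-setup}

\subsubsection{ }
Let $\{e,h,f\}$ be an $sl_2$-triple, and let $\fg=\bigoplus\fg_i$ be the grading by
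$\ad h$. Choose a subspace $l\subset\fg_1$ that is Lagrangian for
$(f,[\cdot,\cdot])$, and set
\[
\fm=l\oplus\bigoplus_{i\geq2}\fg_i,\qquad\chi=(f,\cdot),\qquad\SSS=f+\fg^e.
\]
We allow $e=h=f=0$. The basis $\{m_i\}$ is taken to consist of eigenvectors of
$\ad h$. Let $I_1,\dots,I_\ell$ be the basic invariant polynomials. They define
$\cN$ as a scheme, and the Springer map $T^*X\to\cN$ is an isomorphism over the
regular orbit. In the notation of sect.~\ref{s-red}, $S=\cN_\SSS$ and
$\tilde S=(T^*X)_\SSS$. We use the following facts.

\smallskip
(A) The action map $M\times\SSS\to\Sigma$ is an isomorphism \cite{GG}, and the
action map $G\times\SSS\to\fg$ is smooth \cite{Slo}.

(B) The schemes $J_n\cN$ are reduced and irreducible \cite[Appendix]{Mu}.

\begin{lem}
\label{l-inj}
The map $\CC[J_\infty S]\to\Gamma(J_\infty\tilde S,\cO)$ is injective. In
particular, taking $f=0$, so is $\CC[J_\infty\cN]\to\Gamma(J_\infty T^*X,\cO)$.
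\end{lem}

{\em Proof.} By (A), the map $J_nG\times J_nS\to J_n\cN$ is smooth, hence open. Let
$S^\circ\subset S$ be the set of regular elements; it is smooth. By (B), $J_nS$ is
reduced and $J_nS^\circ$ is dense in it. Thus a function on $J_\infty S$ is
determined by its restriction to $J_\infty S^\circ$, and $\tilde S\to S$ is an
isomorphism over $S^\circ$. \hfill$\qed$

\subsubsection{ }
Let $V$ be the universal affine vertex algebra at the level $-h^\vee$. It is
classically free, with $R_V=\CC[\fg^*]$. Let $V_0$ be the quotient of $V$ by the
ideal generated by the central elements of positive weight. An open subset of $X$
will be called a \emph{chart} if it is affine and has \'etale coordinates.

\smallskip
(C) The center of $V$ contains homogeneous elements whose images in $R_V$ are
$I_1,\dots,I_\ell$ \cite{FF,F}.

(D) The manifold $X$ carries a sheaf of chiral differential operators $\cD$,
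together with a graded homomorphism $V_0\to\Gamma(X,\cD)$ that lifts the action
$x\mapsto\xi_x$ of $\fg$ by vector fields \cite{GMS1,GMS2,F}. The weight $0$ part
of $\cD$ is $\cO_X$. The weight $1$ part maps onto $\cT_X$ by
$v\mapsto v_{(0)}|_{\cO_X}$, with kernel spanned by the one-forms
$(\partial g')_{(-1)}g$. This map sends $v_{(-1)}g$ to $g$ times the image of $v$.
On a chart $U$, the ordered monomials in functions, coordinate vector fields and
their derivatives identify $\cD(U)$ with $\CC[J_\infty T^*U]$ as a vector space.
Thus $\cD(U)$ is classically free, with $R_{\cD(U)}=\CC[T^*U]$.

\smallskip
By (C), $\gr V_0$ is a quotient of $\CC[J_\infty\cN]$. By Lemma~\ref{l-inj}, the
composite $\CC[J_\infty\cN]\to\gr V_0\to\Gamma(J_\infty T^*X,\cO)$ is injective.
Hence
\begin{equation}
\label{grV0}
\gr V_0=\CC[J_\infty\cN].
\end{equation}

\subsubsection{ }
Let $Cl$ be the Clifford vertex algebra generated by odd vectors $\phi_i$ of weight
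$1$ and $\phi_i^*$ of weight $0$, with $\phi_{i(0)}\phi_j^*=\delta_{ij}$. It is
classically free, with $\gr Cl=\Lambda$. For $A=V$, $V_0$ or $\cD(U)$, let
$C(A)=A\otimes Cl$, with the differential $Q=d_{(0)}$, where
\begin{equation}
\label{d}
d=\sum_i(m_i-\chi(m_i))\phi_i^*-\frac12\sum_{i,j,l}\gamma_{ij}^l\,\phi_l\phi_i^*\phi_j^*.
\end{equation}
Fix a finite cover of $X$ by charts $U_\alpha$, and let $K$ be the total complex of
the alternating \v Cech complex of $U\mapsto C(\cD(U))$. We have morphisms
\[
C(V)\longrightarrow C(V_0)\longrightarrow K,
\]
compatible with Li's filtrations. The Poisson bracket with (\ref{d}) is given by
(\ref{Q}), so the associated graded complexes are
\begin{equation}
\label{gr-old}
\mathrm{BRST}(\fg^*)\longrightarrow\mathrm{BRST}(\cN)\longrightarrow\mathrm{BRST}(T^*X).
\end{equation}

\subsubsection{ }
We now recall the asymptotic objects of \cite{AKM}. Multiply the generators of
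$C(A)$ of weight $1$ by $\hbar$, and keep those of weight $0$. Take the subalgebra
of $C(A)[\hbar]$ that they generate over $\CC[\hbar]$, and complete it
$\hbar$-adically. The differential is given by (\ref{d}), with $\chi/\hbar$ in
place of $\chi$.

A monomial of weight $n$ with $r$ derivatives contains $n-r$ generators of weight
$1$. The subalgebra is therefore spanned by the elements $\hbar^{n-r}a$, where
$r\in\ZZ$ and $a\in F^rC(A)$ has weight $n$. Sending $\hbar^{n-r}a$ to
$a\in F^rC(A)$ identifies its completion with $C(A)_\hbar$, and its differential
with $Q$. (For $A=V_0$ one may equally well divide by the center after completing;
by (\ref{grV0}) the result is the same.) The asymptotic W-algebra is, by
definition,
\[
\cW^{-h^\vee}_0(\fg,f)_{\sqrt\hbar}=H^0(C(V_0)_\hbar)\otimes_{\CC[[\hbar]]}\CC((\sqrt\hbar)).
\]

The operations on $C(\cD(U))_\hbar$ are power series in $\hbar$ whose coefficients
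are differential operators. Extending these to localizations defines a sheaf of
complexes $\cC$ on $J_\infty T^*X$. By construction,
$\cC(J_\infty T^*U)=C(\cD(U))_\hbar$. For each principal open set
$O\subset J_\infty T^*U$, the complex $\cC(O)$ is complete and torsion-free, and
\[
\cC(O)/\hbar\cC(O)=\cO(O)\otimes\Lambda.
\]
Let $\cH^0$ be the zeroth cohomology sheaf of $\cC\otimes\CC((\sqrt\hbar))$. By
Lemma~\ref{l-red}(i) and (\ref{approx}), it is supported on
$J_\infty(T^*X)_\Sigma=J_\infty M\times J_\infty\tilde S$. The sheaf
$\cD^{ch}_{\tilde S,\sqrt\hbar}$ is defined to be its direct image on
$J_\infty\tilde S$.

The homomorphism in (D) induces a morphism of asymptotic vertex algebras
\begin{equation}
\label{themap}
\cW^{-h^\vee}_0(\fg,f)_{\sqrt\hbar}\longrightarrow
\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar}).
\end{equation}
It commutes with the action of $\CC^*$ in which $t$ acts by $t^{-\ad h}$ and
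multiplies $\sqrt\hbar$ by $t$. Finally, $\cW^{-h^\vee}_0(\fg,f)$ is defined as the
subalgebra of $\CC^*$-invariants in $\cW^{-h^\vee}_0(\fg,f)_{\sqrt\hbar}$.

\begin{lem}
\label{l-sheaf}
The morphism {\rm(\ref{themap})} is obtained from
$H^0(C(V_0)_\hbar)\to H^0(K_\hbar)$ by extension of scalars to
$\CC((\sqrt\hbar))$.
\end{lem}

{\em Proof.} Let $O$ be as above, and cover it by finitely many principal open
sets. The augmented \v Cech complex of each term of $\cC$ is exact modulo $\hbar$,
hence exact by (\ref{approx}). On each intersection, the sections of $\cC$ have no
negative cohomology, by Lemma~\ref{l-red}(i) and (\ref{approx}). Therefore
$O\mapsto H^0(\cC(O))$ satisfies the sheaf axiom for this cover. As $O$ is
quasi-compact, $\cH^0(O)=H^0(\cC(O))\otimes\CC((\sqrt\hbar))$.

It follows that the global sections of $\cH^0$ are obtained by extension of
scalars from the kernel of
\[
\prod_\alpha H^0\big(C(\cD(U_\alpha))_\hbar\big)\longrightarrow
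\prod_{\alpha<\beta}H^0\big(C(\cD(U_\alpha\cap U_\beta))_\hbar\big).
\]
By the same vanishing of negative cohomology, this kernel is $H^0(K_\hbar)$.
\hfill$\qed$

\subsection{The twisted cotangent bundle}
\label{s-twist}

\subsubsection{ }
Let $\cE$ be the sheaf of commutative $\cO_X[c]$-algebras generated by symbols
$\bar\xi$, depending $\CC$-linearly on $\xi\in\cT_X$, subject to
\begin{equation}
\label{twist}
\overline{g\xi}=g\bar\xi-\frac c2\,\xi(g),\qquad g\in\cO_X.
\end{equation}
On a chart $U$ the map $\xi\mapsto\bar\xi+\frac c2\operatorname{div}\xi$ is
$\cO_U$-linear, and it gives an isomorphism $\CC[T^*U][c]\iso\cE(U)$. Thus
$Y=\Spec_X\cE$ is smooth over $\AAA^1=\Spec\CC[c]$, with fiber $T^*X$ at $c=0$. The
group $G$ acts on $Y$, and the functions $\bar\xi_x$, $x\in\fg$, define an
equivariant map $\mu:Y\to\fg^*$.

Regard a point of $X$ as a Borel subalgebra $\fb$. For $x\in\fb$, the field $\xi_x$
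vanishes at this point. Its divergence there is
$-\operatorname{tr}_{\fg/\fb}\ad x=2\rho(x)$, where $\rho$ is half the sum of the
roots of $\fb$. Hence
\[
Y=\{(\fb,\lambda,c)\in X\times\fg^*\times\AAA^1:\ \lambda|_\fb=-c\rho\}.
\]
This is the restriction of the Grothendieck--Springer family to the line
$\CC\rho$. The map $(\mu,c):Y\to\fg^*\times\AAA^1$ is proper, and
$I_i\circ\mu=I_i(-c\rho)$. Because $\rho$ is regular, $(\mu,c)$ is a closed
embedding over $c\neq0$.

\subsubsection{ }
\label{s-Z}
Put $Z=Y_\SSS$. It is proper over $\SSS\times\AAA^1$, and its fiber at $c=0$ is
$\tilde S$. By (A), $G\times Z\to Y$ is smooth, so $Z$ is smooth over $\AAA^1$. Let
$J_\infty Z$ be its jet scheme relative to $\CC[c]$. The functions of degree $p$ on
$J_\infty Z$ form a coherent sheaf $\cF_p$ on $Z$, without $c$-torsion. We write
\[
B=\Gamma(J_\infty Z,\cO)=\bigoplus_pB_p,\qquad B_p=\Gamma(Z,\cF_p).
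\]

\begin{lem}
\label{l-surj}
The map $\CC[J_\infty\SSS][c]\to B$ is surjective.
\end{lem}

{\em Proof.} Let $b\in B$. Since $Z\to\SSS\times\AAA^1$ is a closed embedding over
$c\neq0$, some $c^kb$ is the image of an element $a\in\CC[J_\infty\SSS][c]$.
Suppose that $k>0$. Then $a|_{c=0}$ vanishes on $J_\infty\tilde S$, and hence on
$J_\infty S$ by Lemma~\ref{l-inj}. So $a|_{c=0}$ lies in the ideal generated by the
$\partial^jI_i$, and we can write
\[
a=ca'+\sum_{i,j}a_{ij}\,\partial^j\big(I_i-I_i(-c\rho)\big).
\]
The sum vanishes on $J_\infty Z$, and $B$ has no $c$-torsion. Thus $c^{k-1}b$ is the
image of $a'$, and we conclude by induction on $k$. \hfill$\qed$

\subsubsection{ }
We apply the change of coordinate to $C(A)$, with
\[
H=L_0-\tfrac12\ad h.
\]
Here $\ad h$ acts by $h_{(0)}$ on $A$ and in the natural way on the ghosts. Since
$\chi$ is supported on $\fg_2$, we have $Hd=d$. By (\ref{zero-mode}), $d_{[0]}=Q$.
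Thus $C(V)^c$ and $K^c$, the latter formed term by term, are just the complexes
$C(V)[c]$ and $K[c]$ with new filtrations. The following computation, to be
compared with (\ref{gr-old}), is the heart of the proof.

\begin{lem}
\label{l-key}
The algebras $C(V)$ and $C(\cD(U))$, for $U$ a chart, satisfy the hypotheses of
Lemma~\ref{l-refilter}. The morphism $\gr C(V)^c\to\gr K^c$ is identified with the
pull-back
\[
\mathrm{BRST}(\fg^*\times\AAA^1)\longrightarrow\mathrm{BRST}(Y)
\]
along $(\mu,c)$, both complexes being formed over $\Bbbk=\CC[c]$.
\end{lem}

{\em Proof.} Let $A=\cD(U)$ and $P=C(A)$. For $v\in A$ of weight $1$ put
\[
\bar v=v-\frac c2\,h_{(1)}v\in P^c.
\]
(This correction is familiar from spectral flow \cite{L2}.) We claim that for
$g,g'\in\cO(U)$ and $x\in\fg$
\begin{gather}
g_{[-1]}g'=gg',\qquad x_{[0]}g=x_{(0)}g,\qquad
\overline{\partial g}=(\partial+cH)g,\label{k1}\\
\overline{v_{(-1)}g}=\bar v_{[-1]}g-\frac c2\,v_{(0)}g,\label{k2}\\
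x_{[0]}\bar v=\overline{x_{(0)}v}.\label{k3}
\end{gather}
The first two identities in (\ref{k1}) follow from (\ref{zhu}), whose higher terms
vanish for reasons of weight. The third follows from
$h_{(1)}\partial g=h_{(0)}g=-2Hg$. Next, (\ref{zhu}) and the commutator formula
give
\begin{align*}
v_{[-1]}g&=v_{(-1)}g+\frac c2\,v_{(0)}g-\frac c2\,(h_{(0)}v)_{(0)}g,\\
h_{(1)}(v_{(-1)}g)&=(h_{(0)}v)_{(0)}g+(h_{(1)}v)\,g,
\end{align*}
and these combine to give (\ref{k2}). Likewise, (\ref{k3}) follows from
\[
x_{[0]}v=x_{(0)}v-\frac c2\,[h,x]_{(1)}v,\qquad
h_{(1)}x_{(0)}v=x_{(0)}h_{(1)}v+[h,x]_{(1)}v.
\]

If $v=(\partial g')_{(-1)}g$ is a one-form, then by (\ref{k1}) and (\ref{k2})
\[
\bar v=((\partial+cH)g')_{[-1]}g\in F^1P^c.
\]
So for arbitrary $v$, the class of $\bar v$ in $R_{P^c}$ depends only on the vector
field $\xi$ underlying $v$. Denote it by $\bar\xi$. Then (\ref{k2}) becomes exactly
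the relation (\ref{twist}). Adjoining the ghosts, we obtain a graded homomorphism
\[
R_P[c]\cong\cE(U)\otimes{\textstyle\bigwedge}(\fm\oplus\fm^*)\longrightarrow R_{P^c},
\]
which is the identity modulo $c$. By Lemma~\ref{l-refilter}(i), $\gr P^c$ is the
algebra of functions on $J_\infty(Y|_U)$, tensored with $\Lambda$. This
identification commutes with restriction to smaller charts.

For $A=V$ we use the homomorphism given by $x\mapsto\bar x$, $x\in\fg$, in the same
way; (\ref{k3}) holds here too. Since $\bar x$ is sent to $\bar\xi_x$, the map
induced by $V\to\cD(U)$ is the pull-back along $(\mu,c)$.

It remains to identify the differentials. On $\gr P^c$, the operator $Q=d_{[0]}$ is
a derivation commuting with the translation. So it is determined by its
restriction to $R_{P^c}$, which is the Poisson bracket with $d$.

In each monomial of (\ref{d}) the factors have no singular products with one
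another, because $\gamma_{ij}^l\neq0$ forces $l\neq i,j$. By (\ref{zhu}), formula
(\ref{d}) therefore remains valid with the new products. Moreover $\bar m_i=m_i$,
as $(h,\fm)=0$. By (\ref{k1}) and (\ref{k3}), the bracket with $m_i$ is the natural
action of $m_i$ on $\cE(U)$, or on $\CC[\fg^*][c]$. The ghosts still commute with
$A$, and $\phi_{i[0]}\phi_j^*=\delta_{ij}$. Hence $Q$ is given by (\ref{Q}).
\hfill$\qed$

\subsection{Main result}
\label{s-main}

\subsubsection{ }
We can now prove the theorem of \cite{AKM}.

\begin{thm}
\label{main}
For every simple Lie algebra $\fg$ and every nilpotent $f\in\fg$, the natural
morphisms
\begin{gather*}
\cW^{-h^\vee}_0(\fg,f)_{\sqrt\hbar}\longrightarrow
\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar}),\\
\cW^{-h^\vee}_0(\fg,f)\longrightarrow
\Gamma(J_\infty\tilde S,\cD^{ch}_{\tilde S,\sqrt\hbar})^{\CC^*}
\end{gather*}
are isomorphisms.
\end{thm}

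\subsubsection{Proof.}
The second morphism is obtained from the first by taking invariants. By
Lemma~\ref{l-sheaf}, it is enough to check the hypotheses of Lemma~\ref{l-rees} for
$C(V_0)\to K$. Hypothesis (a) follows from (\ref{gr-old}), Lemma~\ref{l-red}(ii)
and Lemma~\ref{l-inj}.

To check (b), write $C=C(V)$. Since $C\to K$ factors through $C(V_0)$, it suffices
to show that $H^0(\widehat C)\to H^0(\widehat K)$ is surjective. Taking the
constant term in $c$, we see that it suffices to prove the surjectivity of
\begin{equation}
\label{formal}
H^0(\widehat C[[c]])\longrightarrow H^0(\widehat K[[c]]).
\end{equation}

Give these two complexes the complete filtrations of Lemma~\ref{l-refilter}(ii). By
Lemma~\ref{l-key}, their $p$-th graded pieces are the inverse limits over $N$ of
the degree $p$ parts of
\[
\mathrm{BRST}(\fg^*\times\AAA^1)/c^N\quad\text{and}\quad\mathrm{BRST}(Y)/c^N.
\]
The cohomology of these complexes is described by Lemma~\ref{l-red}(ii) with
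$\Bbbk=\CC[c]/(c^N)$. Their transition maps are surjective, so we have the exact
sequences
\[
0\to{\textstyle\varprojlim^1}H^{i-1}\to H^i(\varprojlim)\to\varprojlim H^i\to0.
\]
For the first system, the cohomology is concentrated in $H^0$, where the
transition maps are surjective. We get
\[
H^0(\gr^p\widehat C[[c]])=\CC[J_\infty\SSS]_p[[c]],\qquad
H^1(\gr^p\widehat C[[c]])=0.
\]
For the second system, $H^{-1}=0$. We get
\[
H^0(\gr^p\widehat K[[c]])=\varprojlim_N\Gamma(Z,\cF_p/c^N\cF_p)=\varprojlim_NB_p/c^NB_p.
\]
The last equality is the theorem on formal functions \cite[\S4.1]{EGA}, applied to
the coherent sheaf $\cF_p$ and the proper map $Z\to\SSS\times\AAA^1$.

By Lemma~\ref{l-surj}, $\CC[J_\infty\SSS]_p[c]\to B_p$ is surjective, and it
remains so after $c$-adic completion. Thus $\widehat C[[c]]\to\widehat K[[c]]$ is
surjective on $H^0(\gr)$, and $H^1(\gr)$ of its source vanishes. By
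sect.~\ref{s-approx}, the map (\ref{formal}) is surjective. \hfill$\qed$

\begin{rem}
For $f=0$, comparing components of equal weight gives $\Gamma(X,\cD)=V_0$. So the
argument also reproves this result of \cite{AChM}.
\end{rem}

\subsection{Example: $sl_2$}
\label{s-example}

\subsubsection{ }
Take $\fg=sl_2$ and $f=0$, so that $X=\PP^1$. Let $x$ and $\tilde x=1/x$ be the
usual coordinates, and let $y,\tilde y\in\cE$ correspond to $d/dx$ and
$d/d\tilde x$. By (\ref{twist}), $\tilde y=-x^2y+cx$. The components of $\mu$ are
$y$, $xy-c/2$ and $x^2y-cx$, and they satisfy
\[
(xy-c/2)^2-y\,(x^2y-cx)=c^2/4.
\]
For $c\neq0$, the fiber of $Y$ is this smooth affine quadric.

At $c=0$, the Liouville form $y\,\partial x$ is a global function on
$J_\infty T^*\PP^1$. It does not come from $J_\infty\cN$: it is $G$-invariant of
weight $2$ and degree $1$, whereas that component of $\CC[J_\infty\cN]$ is the
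adjoint representation $\partial\fg$. On $J_\infty Y$ we have
\[
\tilde y\,\partial\tilde x=y\,\partial x-c\,\frac{\partial x}{x}.
\]
Since $dx/x$ generates $H^1(\PP^1,\Omega^1)$, this extra function does not extend
in the direction of $c$, in agreement with Lemma~\ref{l-surj}.

\subsubsection{ }
The size of the twist can be checked independently, for any $\fg$. Let $f=0$, and
let $\{x_a\}$ be an orthonormal basis of $\fg$. Formula (\ref{zhu}) gives
\[
\sum_ax_{a[-1]}x_a=\sum_ax_{a(-1)}x_a+\frac{c^2}{12}\,h^\vee\dim\fg.
\]
The sum on the right is central of weight $2$, so it vanishes in $\cD$. By
Lemma~\ref{l-key}, the left hand side represents the function
$(\mu,\mu)=c^2(\rho,\rho)$ on $Y$. We recover the strange formula of Freudenthal and
de Vries, $(\rho,\rho)=h^\vee\dim\fg/12$.

\end{document}
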